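\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eu}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On integral Chang-Skjelbred computations\\ via the Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zoller's theorem that the one-skeleton of a torus action
determines its integral equivariant cohomology, whatever the isotropy groups are,
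provided that this cohomology is free and certain fixed point sets have no torsion.
In place of the original recursion over finite subgroups we use a closed formula:
the cohomology consists of the initial terms of Chern characters coming from the
one-skeleton. The torsion hypothesis turns out to be superfluous for this. We also
recover the recursion and spell out the formula for GKM manifolds.
\end{abstract}

\section{Introduction}

Consider a compact torus $T$ and a finite $T$-CW-complex $X$, with fixed point set
$X^T$ and one-skeleton $X_1$, the union of the orbits of dimension at most one.
If $H_T^*(X)$ is free over $H^*(BT)$, then it embeds into $H_T^*(X^T)$, and one would
like to read off its image from $X_1$. The best one can hope for is
\begin{equation}\label{eq:CS}
\im\bigl(H_T^*(X)\to H_T^*(X^T)\bigr)=\im\bigl(H_T^*(X_1)\to H_T^*(X^T)\bigr).
\end{equation}
Assuming freeness in the respective theory, the following is known.
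\begin{enumerate}
\item With rational coefficients, (\ref{eq:CS}) is the lemma of Chang and Skjelbred
\cite{CS}, on which GKM theory \cite{GKM} rests.
\item With integer coefficients, (\ref{eq:CS}) holds under restrictions on the
disconnected isotropy groups \cite{FP1,FP2}, but fails in general.
\item In equivariant $K$-theory the analogue of (\ref{eq:CS}) needs no such
restriction. This is due to Atiyah \cite[Lecture 7]{Atiyah}, as explained in
\cite{Franz}. See \cite{RK,VV,BP} for versions with complex coefficients, in
algebraic $K$-theory and in Morava $K$-theory.
\end{enumerate}

From now on coefficients are integral unless indicated. Write
$T_n=\{g\in T\mid g^n=1\}$. In spite of the failure of (\ref{eq:CS}) one has

\begin{thm}[{Zoller \cite[Theorem 1.1]{Zoller}}]\label{thm:Zoller}
If $H_T^*(X)$ is a free $H^*(BT)$-module and every $H^*(X^{T_n})$, $n\geq 1$, is
torsion free, then the $T$-space $X_1$ determines the image of the injection
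$H_T^*(X)\to H_T^*(X^T)$.
\end{thm}

The proof in \cite{Zoller} starts from an integral Chang-Skjelbred lemma
\cite[Theorem 7.3.4]{AF} in which the spaces $X^{T_p}$, $p$ prime, appear next to
$X_1$. To deal with them, freeness is propagated to all $X^{T_n}$ by Smith theory and
induction, the cohomologies for the various tori $T/T_n$ are compared, and the image
is computed by a recursion over $n$.

Our aim is to prove the theorem without these steps. The spaces $X^{T_p}$ enter for
a single reason: the Euler classes $px_1$ and $px_2$ of two independent characters
have the common factor $p$. The corresponding Euler classes $(1+t_1)^p-1$ and
$(1+t_2)^p-1$ in $K$-theory are coprime. We therefore run the classical
Chang-Skjelbred argument once, in the $K$-theory $K_T^*(X)=K^*(ET\times_T X)$ of the
Borel construction, and return to cohomology by taking the \emph{initial term}
$\ini(\xi)$, the lowest nonzero component of the Chern character $\ch(\xi)$. This gives

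\begin{thm}\label{thm:main}
Let $X$ be a finite $T$-CW-complex with $H_T^*(X)$ free over $H^*(BT)$ and $H^*(X^T)$
torsion free. Then $H_T^*(X)\to H_T^*(X^T)$ is injective, and the homogeneous elements
of its image are exactly the classes
\[\ini(\xi|_{X^T}),\qquad \xi\in K_T^*(X_1).\]
\end{thm}

As $X^T=X^{T_n}$ for large $n$, this contains Theorem \ref{thm:Zoller}. The assumption
on $H^*(X^T)$ is even a consequence of freeness (Remark \ref{rem:automatic}), so the
torsion hypothesis in Theorem \ref{thm:Zoller} can be deleted altogether. In
particular the Hamiltonian case \cite[Corollary 1.2]{Zoller} requires no symplectic
argument. For GKM manifolds we obtain a closed formula in terms of the graph
(Corollary \ref{cor:GKM}), where \cite{Zoller} has a recursive one.

The ingredients are classical. The argument with denominators in Lemma \ref{lem:CS}
is that of \cite{CS,AF}, its $K$-theoretic outcome is a Borel version of Atiyah's
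result above, and the passage to initial terms goes back to Atiyah and Hirzebruch
\cite{AH}; for flag varieties compare \cite{KK}. What we add is the observation that
together they dispose of disconnected isotropy in integral cohomology. We know of no
earlier statement of Theorem \ref{thm:main}.

Section \ref{sec:prelim} collects two standard tools, and Section \ref{sec:direct}
proves Theorem \ref{thm:main} and with it Theorem \ref{thm:Zoller}. The recursion of
\cite{Zoller} is not needed for this, but in Section \ref{sec:recursion} we derive it
from the same Lemma \ref{lem:CS}, so that the detailed form of Zoller's theorem is
covered as well. Section \ref{sec:GKM} treats GKM manifolds.

\section{Notation and preliminaries}\label{sec:prelim}

Let $r=\dim T\geq 1$, and let $X$ be a finite $T$-CW-complex. Its Borel construction
$X_T=ET\times_T X$ has the homotopy type of a CW-complex with finite skeleta. The
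letter $h$ stands either for singular cohomology $H$ or for representable complex
$K$-theory $K$, graded by $\ZZ/2$. In both cases $h_T^*(X)$ means $h^*(X_T)$.

We identify the character lattice of $T$ with $H^2(BT)$ and write $L_\chi$ for the line
bundle over $BT$ given by a character $\chi$. Its Euler class $\eu(\chi)\in h^*(BT)$ is
$\chi$ if $h=H$ and $[L_\chi]-1$ if $h=K$. It is nonzero for $\chi\neq 0$. For any basis
$x_1,\ldots,x_r$ of the character lattice we have
\[R:=H^*(BT)=\ZZ[x_1,\ldots,x_r],\qquad
\Lambda:=K^*(BT)=\ZZ[[t_1,\ldots,t_r]],\qquad t_i=[L_{x_i}]-1.\]
Both rings are unique factorization domains \cite[\S 20]{Matsumura}. Our first tool is
the Borel localization theorem in the following form.

\begin{lem}\label{lem:loc}
For a closed subgroup $U\subset T$, the kernel and cokernel of
$h_T^*(X)\to h_T^*(X^U)$ are annihilated by a product of Euler classes of characters
which are nontrivial on $U$.
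\end{lem}

\begin{proof}
For each cell $T/G\times D^k$ outside $X^U$ we have $U\not\subset G$, so some character
$\chi$ is trivial on $G$ but not on $U$. The cohomology of the cell relative to its
boundary is a shift of $h^*(BG)$, which is annihilated by $\eu(\chi)$. By the long exact
sequences, the product of these classes over all such cells annihilates $h_T^*(X,X^U)$.
\end{proof}

The second tool is the Chern character $\ch\colon K^*(W)\to\prod_k H^k(W;\QQ)$, a
natural ring homomorphism. We let $\ini(\xi)$ be the nonzero component of lowest degree
of $\ch(\xi)$, and $\ini(\xi)=0$ if there is none. Since $\ch(t_i)=e^{x_i}-1$, the
initial term of $f\in\Lambda$ is its lowest homogeneous part with $x_i$ substituted for
$t_i$.

\begin{thm}[{Atiyah-Hirzebruch \cite[\S 2.5]{AH}}]\label{thm:AH}
Let $W$ be a CW-complex with finite skeleta and torsion free cohomology. Then $\ch$ is
injective on $K^*(W)$, and the initial terms of the elements of $K^*(W)$ are exactly the
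homogeneous elements of $H^*(W)\subset H^*(W;\QQ)$.
\end{thm}

\begin{rem}
In \cite{AH} the complex is finite, and the usual limit argument gives the general
case. Namely, the skeleta $W^k$ have torsion free cohomology, so the theorem applies to
them. Let $l>k$. From a class in $K^*(W^{k+1})$ we can successively subtract restrictions
of classes on $W^l$ with the same initial term, until the Chern character vanishes in
degrees $\leq k$. The remainder is zero on $W^k$. So the image of $K^*(W^l)\to K^*(W^k)$
does not depend on $l>k$. By Milnor's exact sequence $K^*(W)=\varprojlim K^*(W^k)$, and
this group surjects onto each of these images. Both assertions now pass to $W$, because
$H^j(W)=H^j(W^k)$ for $j<k$.
\end{rem}

\section{A direct method}\label{sec:direct}

For a prime element $\pi\in h^*(BT)$, let $N(\pi)$ be the set of characters $\chi$ such
that $\pi$ divides $\eu(\chi)$. It is a subgroup, being the kernel of a homomorphism to
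$R/(\pi)$ or to $(\Lambda/(\pi))^\times$ respectively. Let $U(\pi)\subset T$ be the
common kernel of the characters in $N(\pi)$.

\begin{lem}\label{lem:CS}
Suppose that $h_T^*(X)$ and $h_T^*(X^T)$ are free over $h^*(BT)$. Then
$h_T^*(X)\to h_T^*(X^T)$ is injective, and a class $a\in h_T^*(X^T)$ extends to $X$ if and
only if it extends to $X^{U(\pi)}$ for every prime element $\pi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:loc} with $U=T$, the restriction map is injective and becomes bijective
over the fraction field of $h^*(BT)$. So if $(b_i)$ is a basis of its image, then
$a=\sum q_ib_i$ with unique fractions $q_i$. Suppose that $a$ extends to $X^{U(\pi)}$. By
Lemma \ref{lem:loc}, $sa$ extends to $X$, where $s$ is a product of Euler classes of
characters outside $N(\pi)$. Thus all $sq_i$ lie in $h^*(BT)$ and $\pi\nmid s$, so $\pi$
does not divide the reduced denominator of any $q_i$. If this holds for every $\pi$, then
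all $q_i$ lie in $h^*(BT)$ and $a$ extends to $X$. The converse is clear.
\end{proof}

In cohomology $U(p)=T_p$ for a prime number $p$, and $X^{T_p}$ need not lie in $X_1$. In
$K$-theory nothing of this kind occurs.

\begin{lem}\label{lem:coprime}
For a prime element $\pi\in\Lambda$ the group $N(\pi)$ has rank at most one. Hence
$X^{U(\pi)}\subset X_1$.
\end{lem}

\begin{proof}
Otherwise we can choose the basis of the character lattice so that $mx_1,mx_2\in N(\pi)$
for some $m\geq 1$. Then $\pi$ divides $(1+t_1)^m-1$ and $(1+t_2)^m-1$. As $\pi$ is not a
unit, some prime number $p$ divides its constant term. Modulo $p$ the two monic
polynomials remain nonzero, with lowest terms of the form $ct_1^k$ and $ct_2^k$. The lowest
homogeneous part of $\pi$ modulo $p$ has positive degree and divides both of these terms
in $\FF_p[t_1,\ldots,t_r]$, which is absurd.
\end{proof}

It remains to carry freeness over to $K$-theory. Recall that a finitely generated graded
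$R$-module which is free has a homogeneous basis, by the graded Nakayama lemma.

\begin{lem}\label{lem:free}
If $H_T^*(X)$ is free over $R$, then $K_T^*(X)$ is free over $\Lambda$.
\end{lem}

\begin{proof}
Let $b_1,\ldots,b_m$ be a homogeneous basis. By Theorem \ref{thm:AH} there are
$\xi_i\in K_T^*(X)$ with $\ini(\xi_i)=b_i$. If $f_1,\ldots,f_m\in\Lambda$ are not all zero,
then the nonzero terms $\ini(f_i)b_i$ of least degree cannot cancel, and their sum is
$\ini(\sum f_i\xi_i)$. So the $\xi_i$ are linearly independent.

Given $\xi\neq 0$, Theorem \ref{thm:AH} allows us to write $\ini(\xi)=\sum g_i(x)b_i$ with
homogeneous integer polynomials $g_i$. Then $\xi-\sum g_i(t)\xi_i$ is zero or has an initial
term of higher degree. Repeating this and summing the polynomials obtained, we find power
series $f_i\in\Lambda$ such that $\ch(\xi-\sum f_i\xi_i)$ vanishes in every degree. As $\ch$
is injective, $\xi=\sum f_i\xi_i$.
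\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $H_T^*(X)$ and $H_T^*(X^T)=R\otimes H^*(X^T)$ are free over $R$. So restriction to
$X^T$ is injective in cohomology, and therefore
\[\ini(\xi|_{X^T})=\ini(\xi)|_{X^T}\qquad\text{for all }\xi\in K_T^*(X).\]
By Theorem \ref{thm:AH} the right hand side runs through the homogeneous elements of the
image of $H_T^*(X)$. By Lemma \ref{lem:free} the modules $K_T^*(X)$ and $K_T^*(X^T)$ are
free, so by Lemmas \ref{lem:CS} and \ref{lem:coprime} the classes $\xi|_{X^T}$ on the left
are exactly those which extend to $X_1$.
\end{proof}

A proper closed subgroup of $T$ lies in the kernel of a nonzero character, and so contains
$T_n$ only if $n$ divides that character. Since $X$ has finitely many isotropy groups, the set
\[S=\{n\geq 1\mid X^{T_n}\neq X^T\}\]
is finite. Thus the hypotheses of Theorem \ref{thm:Zoller} imply those of Theorem
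\ref{thm:main}, whose formula involves only the $T$-space $X_1$ and its fixed point set
$X^T$. This completes the proof of Theorem \ref{thm:Zoller}.

\section{Recovering the recursion}\label{sec:recursion}

The algorithm of \cite{Zoller} is what Lemma \ref{lem:CS} says for $h=H$. To see this we
need a comparison of Betti numbers. The idea is from \cite[Section 3]{Zoller}, but we treat
all $n$ at once. We use two standard facts. First, if $H_T^*(X)$ is free, then
$x_1,\ldots,x_r$ is a regular sequence on it, so the Gysin sequences of the corresponding
circle bundles give $H^*(X)=H_T^*(X)/(x_1,\ldots,x_r)$. Together with Lemma \ref{lem:loc}
this shows that
\begin{equation}\label{eq:rank}
H^*(X)\text{ is free abelian of rank }\rk_R H_T^*(X)=\rk H^*(X^T).
\end{equation}
Second, the Smith inequality \cite[Theorem 3.10.4]{AP} for the action of the $p$-torus
$T_{np}/T_n$ on $X^{T_n}$ reads
\begin{equation}\label{eq:Smith}
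\dim H^*(X^{T_{np}};\FF_p)\leq\dim H^*(X^{T_n};\FF_p).
\end{equation}

Put $R_n=H^*(B(T/T_n))=\ZZ[nx_1,\ldots,nx_r]\subset R$. For a subtorus $Q\subset T$, let
$A_n$ and $B_{n,Q}$ denote the images of $H^*_{T/T_n}(X^{T_n})$ and $H^*_{T/T_n}(X^{T_nQ})$ in
$R_n\otimes H^*(X^T)$. Thus $A_1$ is the image of $H_T^*(X)$, while $B_{n,Q}$ depends only on
$X_1$ if $Q$ has codimension one.

\begin{thm}[{\cite[Theorem 3.3]{Zoller}}]\label{thm:recursion}
Under the hypotheses of Theorem \ref{thm:Zoller} we have, for every $n\geq1$,
\[A_n=\Bigl(\bigcap_{p}R_n\otimes_{R_{np}}A_{np}\Bigr)\cap\Bigl(\bigcap_Q B_{n,Q}\Bigr),\]
the intersections being taken over the primes $p$ with $np\in S$ and the subtori $Q$ of
codimension one. As $S$ is finite, this computes $A_1\cong H_T^*(X)$ from the $B_{n,Q}$.
\end{thm}

\begin{proof}
Let $\beta_n=\rk H^*(X^{T_n})$ and $\beta=\rk H^*(X^T)$. In the absence of torsion,
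(\ref{eq:Smith}) says $\beta_{np}\leq\beta_n$. Every $n$ has a multiple outside $S$, so
$\beta\leq\beta_n\leq\beta_1$, and (\ref{eq:rank}) forces equality throughout. The Serre
spectral sequence for $H^*_{T/T_n}(X^{T_n})$ thus starts with a free $R_n$-module of rank
$\beta$, and by Lemma \ref{lem:loc} it converges to a module of rank $\beta$. A first nonzero
differential would lower the rank, so there is none. Hence a basis of $H^*(X^{T_n})$ lifts to
$H^*_{T/T_n}(X^{T_n})$. By the Leray-Hirsch theorem the lifts pull back to an $R_m$-basis of
$H^*_{T/T_m}(X^{T_n})$ for every divisor $m$ of $n$. This module is therefore free, and
restriction to $X^T$ identifies it with $R_m\cdot A_n\cong R_m\otimes_{R_n}A_n$.

Now apply Lemma \ref{lem:CS} with $h=H$ to the action of $T/T_n$ on $X^{T_n}$. A prime element
$\pi\in R_n$ which divides no nonzero character imposes no condition. Any other is, up to
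sign, a prime number or a primitive character of $T/T_n$. A prime number $p$ has
$U(p)=T_{np}/T_n$ and contributes $R_n\otimes_{R_{np}}A_{np}$, which is no condition if
$np\notin S$. For primitive characters, $U(\pi)=\ker\pi$ runs through the codimension one
subtori $T_nQ/T_n$, and these contribute the $B_{n,Q}$.
\end{proof}

\begin{rem}\label{rem:automatic}
Suppose only that $H_T^*(X)$ is free. For each prime $p$ the chain
$X\supset X^{T_p}\supset X^{T_{p^2}}\supset\cdots$ ends in $X^T$, so (\ref{eq:Smith}) and
(\ref{eq:rank}) give
\[\dim H^*(X^T;\FF_p)\leq\dim H^*(X;\FF_p)=\rk H^*(X^T).\]
By the universal coefficient theorem $H^*(X^T)$ is torsion free. Hence Theorems
\ref{thm:main} and \ref{thm:Zoller} hold under the sole assumption of freeness. We do not
claim this for Theorem \ref{thm:recursion}. The examples in \cite[Section 5]{Zoller} are
aimed at the recursion, and not at the question whether $X_1$ determines the image.
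\end{rem}

\section{Computational aspects: a closed GKM formula}\label{sec:GKM}

Let $M$ be an integer GKM manifold: a closed orientable smooth $T$-manifold with
$H^{\mathrm{odd}}(M)=0$, finitely many fixed points, and a one-skeleton made up of finitely
many invariant $2$-spheres. Its graph $\Gamma$ has vertex set $V=M^T$ and an edge $e$ for each
sphere, labelled by the character $\pm\alpha(e)$ through which $T$ rotates it. Define
\[K_T(\Gamma)=\{(f_v)\in\Lambda^V\mid f_v\equiv f_w \bmod \eu(\alpha(e))
\text{ for each edge $e$ joining $v$ and $w$}\},\]
where $\eu(\sum a_ix_i)=\prod(1+t_i)^{a_i}-1$. Changing the sign of $\alpha(e)$ only multiplies
$\eu(\alpha(e))$ by a unit. The initial term of a tuple $(f_v)$ is the lowest homogeneous part
of the tuple as a whole, with $x_i$ substituted for $t_i$.

\begin{cor}\label{cor:GKM}
For every integer GKM manifold, restriction to the fixed points identifies $H_T^*(M)$ with the
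subring of $R^V$ spanned by the initial terms of the elements of $K_T(\Gamma)$.
\end{cor}

\begin{proof}
The manifold $M$ is a finite $T$-CW-complex \cite{Illman}. Since $H^{\mathrm{odd}}(M)=0$,
Poincar\'e duality shows that $H^*(M)$ is torsion free, and the Serre spectral sequence
collapses. So $H_T^*(M)$ is free and Theorem \ref{thm:main} applies. The space $M_1$ arises from
$V$ by attaching a cell $T/\ker\alpha(e)\times[0,1]$ for each edge $e$. Thus $(f_v)$ extends to
$M_1$ if and only if, for each edge, the two values at its ends agree in $K^*(B\ker\alpha(e))$.
Now $B\ker\alpha(e)$ is the circle bundle of $L_{\alpha(e)}$, so by the Gysin sequence the
kernel of $\Lambda\to K^*(B\ker\alpha(e))$ is generated by $\eu(\alpha(e))$.
\end{proof}

\begin{ex}
We revisit \cite[Example 4.6]{Zoller}, the action of $T^3$ on $S^6$ with weights $p^2x_1$,
$p^2x_2$, $pqx_3$ for primes $p\neq q$. Its graph has two vertices joined by three edges. The
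three Euler classes in $\Lambda$ are pairwise coprime by Lemma \ref{lem:coprime}, so
$K_T(\Gamma)$ has the basis
\[(1,1),\qquad \bigl(0,\ \eu(p^2x_1)\,\eu(p^2x_2)\,\eu(pqx_3)\bigr).\]
The initial terms $(1,1)$ and $(0,p^5q\,x_1x_2x_3)$ are linearly independent over $R$. As in the
first part of the proof of Lemma \ref{lem:free}, they therefore generate all initial terms, and
so form a basis of $H_T^*(S^6)$. Imposing the congruences in $R$ instead would produce only the
least common multiple $p^2q\,x_1x_2x_3$ of the weights.
\end{ex}

\end{document}
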